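\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Wscr}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Convergence and Optimality of Min-Sum Message Passing\\
for Quadratic Optimization with Random Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the min-sum algorithm (Gaussian belief propagation) does not need
walk-summability when the couplings of a quadratic objective have random signs.
For pairwise objectives on any graph, it suffices that the objective be strongly
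convex with high enough probability. On graphs with few short cycles, the
algorithm converges for cliques of any order. It then attains the Chebyshev rate
without tuning, and no decentralized algorithm has an asymptotically better rate.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $(V,\Cscr)$ be a hypergraph with $n\ge4$ vertices, each
carrying a real variable. We wish to minimize
\begin{equation}\label{eq:f}
f(x)=\tfrac12x^\top\Gamma x-h^\top x=\sum_{i\in V}f_i(x_i)+\sum_{C\in\Cscr}f_C(x_C),
\end{equation}
where all the component functions are quadratic. We call the sets $C$ cliques,
and we scale the variables so that $\Gamma_{ii}=1$. The min-sum algorithm attacks
this problem by exchanging messages between variables and cliques. It has no step
size and needs no global coordination. When does it converge, and is it faster
than the classical iterations?

The standard answer to the first question concerns the pairwise case, in which
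the cliques are the edges of a simple graph. Weiss and Freeman \cite{WF} proved
convergence under diagonal dominance. Malioutov, Johnson and Willsky \cite{MJW}
weakened this to {\it walk-summability}: the entrywise absolute value of
$R=I-\Gamma$ has spectral radius below one. An equivalent requirement is that $f$
have a pairwise {\it convex decomposition}, in which each $f_i$ is strictly convex
and each $f_C$ is convex. Moallemi and Van Roy \cite{MVR} proved convergence from
every such decomposition. They left open the rate of convergence and the case of
larger cliques, and they expressed the hope that message passing would outrun
local search.

Later sufficient conditions, including those for larger cliques, are again forms
of diagonal dominance \cite{MVR2,ZF}; see \cite{Ding} for a recent account. Exact
criteria are known \cite{SW,Du}, but they are stated in terms of the spectral
radius of the limiting iteration matrix, and so do not say which problems pass
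the test. There is a reason for this. A matrix is walk-summable exactly when it
stays positive definite under {\it every} choice of signs for its edges
(compare \cite{RT}), so an argument that discards signs cannot go further. Yet
positive definiteness alone is not sufficient \cite{MJW}, even if the variances
converge and arbitrary damping is allowed \cite{Wat}.

The gap between the two conditions is wide. If the off-diagonal entries are
$\pm\tau/\sqrt n$, a typical matrix is positive definite for $\tau<1/2$, while
walk-summability requires $\tau$ to be of order $n^{-1/2}$. We study this gap by
fixing the hypergraph and the magnitudes arbitrarily and drawing only the signs.

\begin{definition}{\bf (Random Signing)}\\
A signing assigns $\sigma_{Ci}\in\{\pm1\}$ to each pair $i\in C$, and replaces
$f_C(x_C)$ by $f_C((\sigma_{Ci}x_i)_{i\in C})$. The resulting Hessian is
$\Gamma_\sigma=I-R_\sigma$. In a random signing the $\sigma_{Ci}$ are independent
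and uniform.
\end{definition}

In the pairwise case this puts an independent sign on each edge. For a least
squares term $(\sum_i a_{Ci}x_i-y_C)^2$, it puts one on each coefficient. By
conditioning on the magnitudes, one covers every model with independent,
symmetrically distributed coefficients.

We prove three results about the unmodified algorithm. First, in the pairwise case
and on every graph, ``every signing is positive definite'' can be relaxed to ``all
but a polynomially small fraction of signings are uniformly positive definite.''
Second, when short cycles are scarce, a majority of signings is enough, cliques
may have any order, and the rate is $(\sqrt\kappa-1)/(\sqrt\kappa+1)$ up to an
arbitrarily small error. Here $\kappa$ is the condition number. This covers all
convex decompositions on such hypergraphs, and is a quadratic improvement over the
Jacobi method. Third, on hypergraphs of large girth the rate is asymptotically the
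best that any decentralized algorithm can attain on the same instance.

Each result holds at a fixed problem size and for all times. In earlier work on
random instances, such as \cite{MPT}, the problem size tends to infinity before
the number of iterations does. A link between message passing and optimal
polynomial iterations was found for averaging on regular graphs in \cite{BBG}.

The first result combines the walk-sum identities of \cite{MJW,MVR} with the
majorant principle of Hardy and Littlewood \cite{HL}. The other two adapt the trace
method that Mohanty, O'Donnell and Paredes \cite{MOP} used for signed regular
graphs. Weighted results of that type are known for lifts of a fixed graph
\cite{BC,OW}. In our setting the weights are unrelated from one clique to the next,
and are produced by a nonlinear recursion on the whole graph.

\section{The Min-Sum Algorithm}

The {\it factor graph} $\Fscr$ has node set $V\cup\Cscr$ and an edge $Ci$ for each
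$i\in C$. Let $\Delta\ge2$ bound its degrees. Norms are Euclidean or the induced
operator norms, and logarithms are natural.

Moving single-variable terms between component functions has the same effect as
changing the initial messages \cite{MVR}. We may therefore take
\[
f_i(x_i)=\tfrac12x_i^2-h_ix_i,\qquad f_C(x_C)=-\tfrac12x^\top R^Cx,
\]
where $R^C$ is symmetric, is supported on $C\times C$, and has zero diagonal. Thus
$R=\sum_CR^C$. Up to additive constants, the messages are updated by
\[
J^{(t+1)}_{C\to i}(x_i)=\min_{y_{C\setminus i}}\Big(f_C(x_i,y_{C\setminus i})
+\sum_{j\in C\setminus i}\Big[f_j(y_j)+\sum_{D\ni j,\,D\ne C}J^{(t)}_{D\to j}(y_j)\Big]\Big).
\]
Write $J^{(t)}_{C\to i}(x_i)=-\frac12\gamma^{(t)}_{Ci}x_i^2-z^{(t)}_{Ci}x_i$. On the
index set $C\setminus i$, define
\[
v_{Ci}=(R^C_{ji})_j,\qquad
M^{(t)}_{Ci}=I-R^C|_{C\setminus i}-\diag\Big(\sum_{D\ni j,\,D\ne C}\gamma^{(t)}_{Dj}\Big)_j,
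\qquad b^{(t)}_{Ci}=(M^{(t)}_{Ci})^{-1}v_{Ci}.
\]
The update is well posed when $M^{(t)}_{Ci}\succ0$, and it then reads
\begin{equation}\label{eq:update}
\gamma^{(t+1)}_{Ci}=v_{Ci}^\top b^{(t)}_{Ci},\qquad
z^{(t+1)}_{Ci}=\sum_{j\in C\setminus i}b^{(t)}_{Ci,j}
\Big(h_j+\sum_{D\ni j,\,D\ne C}z^{(t)}_{Dj}\Big).
\end{equation}
The estimate of the $i$th coordinate of the minimizer is
\[
x^{(t)}_i=\frac{h_i+\sum_{C\ni i}z^{(t)}_{Ci}}{1-\sum_{C\ni i}\gamma^{(t)}_{Ci}}.
\]
Until Section~\ref{se:disc}, we take $\gamma^{(0)}=0$ and let $z^{(0)}$ be arbitrary.
A signing leaves $\gamma^{(t)}$ unchanged and multiplies $b^{(t)}_{Ci,j}$ by
$\sigma_{Ci}\sigma_{Cj}$.

\subsection{The Error Recursion}

Define a matrix indexed by the edges of $\Fscr$ by
\[
A^{(t)}_{Ci,Dj}=\begin{cases}b^{(t)}_{Ci,j}&\text{if $j\in C\setminus i$ and $D\ne C$,}\\
0&\text{otherwise,}\end{cases}
\]
and set $\Phi_{s,t}=A^{(s+t-1)}\cdots A^{(s)}$, with $\Phi_{s,0}=I$. Given a solution
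of $\Gamma x^*=h$, let
\[
e^{(t)}_{Ci}=z^{(t)}_{Ci}+\gamma^{(t)}_{Ci}x^*_i-(R^Cx^*)_i.
\]
Since $h=x^*-\sum_CR^Cx^*$, the term in parentheses in \eqref{eq:update} equals
\[
\big(M^{(t)}_{Ci}x^*_{C\setminus i}-v_{Ci}x_i^*\big)_j+\sum_{D\ni j,\,D\ne C}e^{(t)}_{Dj}.
\]
The same substitution in the estimate gives the second of the identities
\begin{equation}\label{eq:err}
e^{(t+1)}=A^{(t)}e^{(t)},\qquad
x^{(t)}_i-x^*_i=\frac{\sum_{C\ni i}e^{(t)}_{Ci}}{1-\sum_{C\ni i}\gamma^{(t)}_{Ci}}.
\end{equation}

\section{The Random-Sign Case}

For a given signing, we say that min-sum {\it converges with constant $K$ and rate
$\lambda<1$} if $\Gamma_\sigma\succ0$, all updates and estimates are well posed, and
\[
\|x^{(t)}-x^*\|\le K\lambda^t\big(\|x^*\|+\|z^{(0)}\|\big)
\qquad\text{for all $h$, $z^{(0)}$ and $t\ge0$.}
\]
In particular, $h$ and $z^{(0)}$ may depend on the signs. Our first theorem makes
no assumption on the graph.

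\begin{theorem}\label{th:pair}{\bf (Convergence on Arbitrary Graphs)}\\
There is an absolute constant $c$ with the following property. Consider a pairwise
objective, let $\delta,\eta\in(0,1/2]$, and put $K=(n/(\delta\eta))^c$. If
\[
\PP\big(\lambda_{\min}(\Gamma_\sigma)<\delta\big)\le K^{-1/\delta^2},
\]
then, with probability at least $1-\eta$, min-sum converges with constant $K$ and
rate $1-\delta/4$.
\end{theorem}

For a walk-summable matrix the probability on the left is zero for some $\delta$.
Taking $\eta$ small then recovers convergence for every signing. At the other
extreme, suppose that $|R_{ij}|\le\tau$ for all edges. The function
$\lambda_{\max}(R_\sigma)$ of the edge signs is convex and $\sqrt2\tau$-Lipschitz. By
Talagrand's inequality \cite{Tal}, it exceeds its median by more than $\delta$ with
probability at most $4\exp(-\delta^2/(16\tau^2))$. Hence, for fixed $\delta$ and
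$\tau=o((\log n)^{-1/2})$, the theorem applies with $\eta=1/n$ as soon as half of the
signings satisfy $\Gamma_\sigma\succeq2\delta I$. For the entries of size $n^{-1/2}$
mentioned in the introduction, this reaches the threshold of positive
definiteness.

The next theorem allows cliques of any order. Put $\Lambda=\log(\Delta\log n)\ge1$.

\begin{theorem}\label{th:clique}{\bf (Accelerated Convergence)}\\
Let $0<\mu<L$, $\kappa=L/\mu$, $\theta=(\sqrt\kappa-1)/(\sqrt\kappa+1)$ and
$0<\epsilon<1-\theta$. There is a constant $c=c(\mu,L,\epsilon)$ with the following
property. Assume that every ball of radius $c\Lambda^2$ in $\Fscr$ contains at most
one cycle, and that
\begin{equation}\label{eq:majority}
\PP(\mu I\preceq\Gamma_\sigma\preceq LI)>1/2.
\end{equation}
Then, with probability at least $1-n^{-20}$, min-sum converges with constant
$\exp(c\Lambda^3)$ and rate $\theta+\epsilon$.
\end{theorem}

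For polylogarithmic degrees, the radius required is of order $(\log\log n)^2$. Sparse
random hypergraphs have the property up to a radius of order $\log n$. After a delay
of order $(\log\log n)^3$, each digit of accuracy costs $O(\sqrt\kappa)$ iterations.
By comparison, if $\mu$ and $L$ are the extreme eigenvalues, the optimally relaxed
Jacobi method has rate $(\kappa-1)/(\kappa+1)$. The Chebyshev iteration attains the
rate $\theta$ but must be told $\mu$ and $L$, and conjugate gradients require global
inner products.

Min-sum also exploits any further structure that an instance has. Call a map
$h\mapsto\hat x(h)$ an {\it estimator of range $T$} if $\hat x_i$ depends only on those
$h_j$ for which $j$ can be reached from $i$ through fewer than $T$ cliques. The map may
be nonlinear and may depend on all of $\Gamma_\sigma$. Any deterministic decentralized
algorithm that stops in fewer than $T$ rounds is of this kind, whatever the size of
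its messages.

\begin{theorem}\label{th:opt}{\bf (Optimality of the Rate)}\\
Let $0<\eta<1/\kappa$, and let $\Fscr$ have no cycle of length at most $4T$. Suppose
that, for some signing with $\mu I\preceq\Gamma_\sigma\preceq LI$, an estimator of range
$T$ satisfies $\|\hat x(h)-\Gamma_\sigma^{-1}h\|\le\eta\|h\|$ for all $h$. Then
Theorem~\ref{th:clique} holds with $\theta=(\kappa\eta)^{1/T}$, and with $c$ depending
also on $T$ and $\eta$.
\end{theorem}

Thus, if some algorithm gains a factor $\eta$ in $T$ rounds, min-sum gains that factor
every $(1+o(1))T$ rounds after its initial delay. Here the $o(1)$ term vanishes as
$\epsilon$ and then $\eta$ tend to zero, with $\kappa$ fixed.

The three theorems are proved in Section~\ref{se:overall}. The next two sections treat
the quadratic and the linear parameters.

\section{Convergence of Quadratic Parameters}\label{se:quad}

The {\it computation tree} is the universal cover of $\Fscr$, with one tree for each
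component. Tildes denote copies of nodes in it. On square-summable functions of its
variable nodes, define $\tilde\Gamma=I-\tilde R$. Here
$\tilde R(\tilde i,\tilde j)=R^C_{ij}$ if $\tilde i$ and $\tilde j$ share the neighbor
$\tilde C$, and all other entries are zero. On a tree, a signing only conjugates this
operator by a diagonal matrix of signs. The condition
\begin{equation}\label{eq:tree}
\mu I\preceq\tilde\Gamma\preceq LI,\qquad 0<\mu<L,\quad\kappa=L/\mu,
\end{equation}
is therefore independent of $\sigma$. We assume it throughout this section.

\begin{lemma}\label{le:quad}
For every signing the algorithm is well posed, and $\gamma^{(t)}$ and $A^{(t)}$ have
limits $\gamma^*$ and $A$. Moreover,
\begin{gather}
\|A^{(t)}\|\le\kappa\Delta^2,\qquad
\|A^{(t)}-A\|\le2\kappa\Delta^2(1-1/\kappa)^t,\label{eq:Abound}\\
\|x^{(t)}-x^*\|\le\mu^{-1}\Delta^2\|\Phi_{0,t}\|\big(\|x^*\|+\|z^{(0)}\|\big).\label{eq:xbound}
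\end{gather}
\end{lemma}
\begin{IEEEproof}
The {\it branch} at an edge $\tilde C\tilde i$ consists of the variable nodes whose path
to $\tilde i$ passes through $\tilde C$. Let $H_t$ be the restriction of $\tilde\Gamma$ to
its first $t+1$ generations, for $0\le t\le\infty$. Eliminating one generation at a time
shows, by induction, that $M^{(t)}_{Ci}$ is the Schur complement of $H_t$ onto the first
generation. Thus $(M^{(t)}_{Ci})^{-1}$ is a diagonal block of $H_t^{-1}$, and
$M^{(t)}_{Ci}\succeq\mu I$. In the same way, $1-\sum_C\gamma^{(t)}_{Ci}$ is the Schur
complement onto $\tilde i$ of the restriction to a ball about $\tilde i$, and so is at
least $\mu$.

Now expand $H_t^{-1}=L^{-1}\sum_m(I-H_t/L)^m$. On the first generation, the terms with
$m\le t$ are the same for $H_t$ and $H_\infty$. Hence $(M^{(t)}_{Ci})^{-1}$ is within
$(2/\mu)(1-1/\kappa)^t$ of the corresponding block of $H_\infty^{-1}$. We have
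$\|v_{Ci}\|\le L$, and $A^{(t)}$ has at most $\Delta^2$ nonzero entries in each row and
column. This gives the limits and \eqref{eq:Abound}.

The linear map $x^*\mapsto e^{(0)}-z^{(0)}$ has entries in $[-1,1]$, with at most $\Delta$
nonzero entries per row and $\Delta^2$ per column. Its norm is thus at most
$\Delta^{3/2}$, and \eqref{eq:xbound} follows from \eqref{eq:err}.
\end{IEEEproof}

\subsection{Correlations on the Computation Tree}

Let $G=\tilde\Gamma^{-1}$, and let
\[
g_i=G(\tilde i,\tilde i)=\Big(1-\sum_{C\ni i}\gamma^*_{Ci}\Big)^{-1}\in[1,1/\mu].
\]
For distinct $\tilde i,\tilde j$ adjacent to $\tilde C$, put
$\beta^C_{ij}=G(\tilde i,\tilde j)/\sqrt{g_ig_j}$, and put $\beta^C_{ii}=0$. The matrix
$I+\beta^C$ on $C$ is positive definite, so $|\beta^C_{ij}|\le1$.

If $\tilde o$ is outside the branch at $\tilde C\tilde i$, then the restriction $y$ of
$G(\cdot,\tilde o)$ to that branch solves $H_\infty y=G(\tilde i,\tilde o)v_{Ci}$. With
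$b=\lim_tb^{(t)}$, we get
\[
G(\tilde j,\tilde o)=b_{Ci,j}\,G(\tilde i,\tilde o),\qquad j\in C\setminus i.
\]
Taking $\tilde o=\tilde i$ gives $\beta^C_{ij}=b_{Ci,j}\sqrt{g_i/g_j}$. Let $B$ be defined
like $A$, with entries $\beta^C_{ij}$. Then $A$ and $B$ are diagonally similar, and
$\|A^k\|\le\mu^{-1/2}\|B^k\|$.

A walk is {\it non-backtracking} if no step reverses the previous one. For such a walk $w$
in $\Fscr$, let $\beta(w)$ be the product of $\beta^C_{ij}$ over its consecutive triples
$i,C,j$. If $w$ lifts to the path from $\tilde i$ to $\tilde j$, the last display gives
\begin{equation}\label{eq:green}
\beta(w)=G(\tilde i,\tilde j)/\sqrt{g_ig_j}.
\end{equation}
Define $S(k)=\max_{i\in V}\sum_w\beta(w)^2$, where $w$ ranges over the non-backtracking
walks of length $2k$ from $i$. This quantity does not depend on the signing. It satisfies
$S(k+k')\le S(k)S(k')$, and $S(k)\le\mu^{-2}$ by \eqref{eq:green}. The next bound is the
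argument of Demko, Moss and Smith \cite{DMS}.

\begin{lemma}\label{le:decay}
With $\theta=(\sqrt\kappa-1)/(\sqrt\kappa+1)$, we have $S(k)\le(2/\mu)^2\theta^{2k}$.
\end{lemma}
\begin{IEEEproof}
The rescaled Chebyshev polynomial $P$ of degree $k$ has $P(0)=1$ and $|P|\le2\theta^k$ on
$[\mu,L]$. The operator $G-P(\tilde\Gamma)G$ is a polynomial in $\tilde\Gamma$ of degree less
than $k$. So $G$ and $P(\tilde\Gamma)G$ agree at all pairs of nodes at distance $2k$. Each
column of the latter operator has norm at most $2\theta^k/\mu$. Apply \eqref{eq:green}.
\end{IEEEproof}

We also need to know that a stable iteration solves a minimization problem. This is a
case of a result of Watanabe and Fukumizu \cite{WFu}, and we include a short proof.

\begin{lemma}\label{le:pd}
If $A$ has spectral radius less than one for a signing $\sigma$, then $\Gamma_\sigma\succ0$.
\end{lemma}
\begin{IEEEproof}
All quantities refer to the signed problem. For $u\in[0,1]$, let
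$Q(u)=I+\sum_C[(I+u\beta^C)^{-1}-I]$, where each summand is supported on $C\times C$.
Suppose that $Q(u)x=0$. Put $p_C=(I+u\beta^C)^{-1}x_C$ and $y_C=x_C-p_C=u\beta^Cp_C$. Then
$x_j=\sum_Dy_{Dj}$, so $p_{Cj}=\sum_{D\ne C}y_{Dj}$ and $y=uBy$. This forces $y=0$ and
$x=0$. Since $Q(0)=I$, continuity gives $Q(1)\succ0$.

By Schur complementation, the block of $G$ on the neighbors of $\tilde C$ has inverse
$\diag(g_j^{-1}+\gamma^*_{Cj})_j-R^C$. Summing over $C$ gives
$Q(1)=\diag(g)^{1/2}\,\Gamma_\sigma\diag(g)^{1/2}$.
\end{IEEEproof}

\section{Convergence of Linear Parameters}\label{se:lin}

It remains to bound the random matrices $\Phi_{s,t}$. In this section, weights of walks
refer to the unsigned problem, and $\sigma(w)$ is the product of the signs along $w$.

\subsection{Walk-Summability in Mean Square}

Walk-summability allows one to discard an arbitrary set of walks from a walk-sum. Random
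signs allow the same thing in mean square. Every $\E[\sigma(w)\sigma(w')]$ is $0$ or $1$, so
\begin{equation}\label{eq:major}
\E\Big(\sum_wc_w\sigma(w)\Big)^2\le\E\Big(\sum_wc'_w\sigma(w)\Big)^2
\qquad\text{whenever }0\le c_w\le c'_w.
\end{equation}
We cannot apply this to walks of all lengths, since rare signings may make the full series
diverge. We will apply it to walks of logarithmic length, and then multiply the resulting
matrix bounds.

\begin{theorem}\label{th:ms}{\bf (Linear Parameters, Pairwise Case)}\\
There is an absolute constant $c_0$ with the following property. Consider a pairwise
objective and $\alpha,\eta\in(0,1/2]$. Suppose that $\E\|R_\sigma\|^q\le(1-\alpha)^q$ for an even
integer $q\ge c_0\alpha^{-2}\log(n/(\alpha\eta))$. Then $\|\tilde R\|\le1-\alpha/2$, and with
probability at least $1-\eta$,
\[
\|\Phi_{s,t}\|\le72n^2\alpha^{-5}\eta^{-1}(1-\alpha/2)^t\qquad\text{for all }s,t\ge0.
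\]
\end{theorem}
\begin{IEEEproof}
We suppress the clique nodes and work with walks in the graph itself. We may assume that
$R\ge0$ entrywise. Let $\rho(w)$ be the product of the entries of $R$ along $w$.

{\it Step 1: the tree.} We use the argument behind Haagerup's inequality \cite{Haa}. Let
$Y=\tilde R^{q/2}$. An entry of $Y$ depends only on the non-backtracking walk $w$ obtained by
projecting the path between its two nodes. Call it $Y(w)$. A closed walk in the tree uses
each edge an even number of times, so
\[
\sum_wY(w)^2=\sum_{i\in V}\tilde R^q(\tilde i,\tilde i)\le\E\tr R_\sigma^q\le n(1-\alpha)^q.
\]
Root the tree. For $0\le a,a'\le q/2$, let $Y_{a,a'}$ retain the entries whose path goes up $a$
steps and then down $a'$ steps. Either end of such a path determines its top node. Hence
$Y_{a,a'}$ is a direct sum of blocks indexed by the top node. Paths in one block have distinct
projections, so the block has squared Frobenius norm at most $\sum_wY(w)^2$. Summing over $a$ and
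$a'$ gives
\[
\|\tilde R\|^q=\|Y\|^2\le(q/2+1)^4n(1-\alpha)^q\le(1-\alpha/2)^q,
\]
if $c_0$ is large. Thus \eqref{eq:tree} holds with $\mu=\alpha/2$ and $L=2$.

{\it Step 2: powers of $A$.} For the edge $C=\{i,j\}$, the proof of Lemma~\ref{le:quad} gives
$b_{Ci,j}=R_{ij}a_{ij}$. Here $a_{ij}=H_\infty^{-1}(\tilde j,\tilde j)\ge1$ is the total $\rho$-weight
of the closed walks at $\tilde j$ within the branch. Each entry $(A^k)_{Ci,Dj}$ is a sum of
$\nu(w)\sigma(w)$ over a set of non-backtracking walks $w=(i_0,\dots,i_k)$ from $i$ to $j$, where
\[
\nu(w)=\prod_{m=1}^kR_{i_{m-1}i_m}a_{i_{m-1}i_m}.
\]
As in \cite{MVR}, expand this product. It becomes $\sum_{u\in\Wscr_w}\rho(u)$, where the walks $u$
arise by inserting one closed branch walk after each step of $w$. Different insertions give
different walks, because the $m$th step of $w$ is the last departure of the lifted walk from
$\tilde i_{m-1}$. Erasing backtracks from $u$ returns $w$. So the sets $\Wscr_w$ are disjoint, and
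$\sigma(u)=\sigma(w)$ on $\Wscr_w$.

Pick $u\in\Wscr_w$ with probability $\rho(u)/\nu(w)$. One step, together with its inserted walk, has
mean length
\[
\frac{\int(1-x)^{-2}\,d\omega(x)}{\int(1-x)^{-1}\,d\omega(x)}\le\frac2\alpha,
\]
where $\omega$ is the spectral measure of $I-H_\infty$ at the top of the branch. Let
$k\le k_0=\lfloor\alpha q/8\rfloor$. By Markov's inequality, walks of length at most $q/2$ carry at least
half of $\nu(w)$. Now \eqref{eq:major} and Jensen's inequality give
\begin{equation}\label{eq:entry}
\big(\E(A^k)_{Ci,Dj}^2\big)^{1/2}
\le2\Big(\E\Big[\sum_{m=k}^{q/2}(R_\sigma^m)_{ij}\Big]^2\Big)^{1/2}
\le\frac2\alpha(1-\alpha)^k.
\end{equation}
There are at most $n^4$ entries, so $\E\|A^k\|\le2n^2\alpha^{-1}(1-\alpha)^k$.

{\it Step 3: time-varying products.} In $A^{(t)}$, the factor $a_{ij}$ is replaced by a partial sum
that omits only walks of length greater than $t$. The omitted weight is at most
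$(2/\alpha)(1-\alpha/2)^t$. The coefficient of $\sigma(w)$ in $A^k-\Phi_{s,k}$ therefore lies between $0$ and
$(2/\alpha)^2(1-\alpha/2)^s\nu(w)$. Using \eqref{eq:major} and \eqref{eq:entry}, we obtain, for $k\le k_0$,
\[
\E\sup_s\|\Phi_{s,k}\|\le\E\|A^k\|+\sum_{s\ge0}\E\|A^k-\Phi_{s,k}\|
\le18n^2\alpha^{-4}(1-\alpha)^k.
\]
It follows that $Z=\sum_{k=0}^{k_0}(1-3\alpha/4)^{-k}\sup_s\|\Phi_{s,k}\|$ has mean at most $72n^2\alpha^{-5}$.
With probability at least $1-\eta$, we have $Z\le72n^2\alpha^{-5}\eta^{-1}$. On this event, if $c_0$ is large,
\[
\sup_s\|\Phi_{s,k_0}\|\le Z(1-3\alpha/4)^{k_0}\le(1-\alpha/2)^{k_0}.
\]
Split $\Phi_{s,t}$ into blocks of length $k_0$ and one shorter block. The theorem follows.
\end{IEEEproof}

\subsection{Factor Graphs with Few Short Cycles}

When short cycles are scarce, different walks are nearly orthogonal, and $B^k$ decays like
$\sqrt{S(k)}$. Let $N$ be the symmetric matrix, indexed by edges of $\Fscr$, with
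\[
N_{Ci,Dj}=\sum_w\beta(w)\sigma(w).
\]
The sum is over non-backtracking walks $w=(i,C,\dots,D,j)$ of length $2k$. Then $B^k=N\Pi$, where
$\Pi_{Dj,D'j}=1$ for $D\ne D'$ and all other entries are zero. In particular, $\|B^k\|\le\Delta\|N\|$.

\begin{lemma}\label{le:trace}
Assume \eqref{eq:tree}, and assume that for some $K\ge1$ and $0<\theta<1$,
\begin{equation}\label{eq:S}
S(m)\le K^2\theta^{2m}\qquad\text{for all }m\ge0.
\end{equation}
Let $p,k\ge1$ be integers and $\ell=4pk$. If every ball of radius $\lceil16k\log\ell\rceil$ in $\Fscr$ contains
at most one cycle, then
\[
\E\tr N^{2p}\le n(K\Delta\ell/\theta)^{30p}\theta^{2pk}.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{ap:trace}.\end{IEEEproof}

\begin{theorem}\label{th:sparse}{\bf (Linear Parameters, General Cliques)}\\
Assume \eqref{eq:tree} and \eqref{eq:S}, and let $0<\epsilon<1-\theta$. There is a constant
$c=c(\mu,L,K,\theta,\epsilon)$ such that, if every ball of radius $c\Lambda^2$ in $\Fscr$ contains at most one
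cycle, then with probability at least $1-n^{-20}$,
\[
\|\Phi_{s,t}\|\le\exp(c\Lambda^3)(\theta+\epsilon)^t\qquad\text{for all }s,t\ge0.
\]
\end{theorem}
\begin{IEEEproof}
Take $p=\lceil\log n\rceil$ and $k=\lceil c_1\Lambda\rceil$. For fixed $c_1$ we have $k\log\ell=O(\Lambda^2)$, so
Lemma~\ref{le:trace} applies when $c$ is large. By Markov's inequality, outside an event of probability
$n3^{-30p}\le n^{-20}$,
\[
\|A^k\|\le\mu^{-1/2}\Delta(3K\Delta\ell/\theta)^{15}\theta^k.
\]
The factor multiplying $\theta^k$ is $k^{15}\exp(O(\Lambda))$, with an implied constant independent of $c_1$.
So we can fix $c_1$ to make $\|A^k\|\le(\theta+\epsilon/2)^k$.

Let $a=2\kappa\Delta^2$. By \eqref{eq:Abound},
\[
\|\Phi_{s,k}-A^k\|\le ka^k(1-1/\kappa)^s\le(\epsilon/2)^k
\]
for all $s\ge s_0$, where $s_0=O(\Lambda^2)$. For these $s$ we get $\|\Phi_{s,k}\|\le(\theta+\epsilon)^k$. Any
$\Phi_{s,t}$ is a product of such blocks and at most $s_0+k$ other factors, each of norm at most $a$. Hence
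$\|\Phi_{s,t}\|\le(a/\epsilon)^{s_0+k}(\theta+\epsilon)^t$, and $(a/\epsilon)^{s_0+k}=\exp(O(\Lambda^3))$.
\end{IEEEproof}

\section{Overall Convergence}\label{se:overall}

The conclusion of either Theorem~\ref{th:ms} or Theorem~\ref{th:sparse} implies convergence of min-sum.
Letting $s\to\infty$ shows that $A$ has spectral radius less than one, so $\Gamma_\sigma\succ0$ by
Lemma~\ref{le:pd}. The error bound is then \eqref{eq:xbound}. We need only check the hypotheses.

\begin{IEEEproof}[Proof of Theorem~\ref{th:pair}]
Let $\alpha=\delta/2$, and let $q$ be the least even integer allowed in Theorem~\ref{th:ms}. Put
$\pi=\PP(\lambda_{\min}(\Gamma_\sigma)<\delta)$. If $c$ is large, the hypothesis gives $\pi\le32^{-q}$. The matrices
$R_\sigma$ and $-R_\sigma$ have the same law, so $\PP(\|R_\sigma\|>1-\delta)\le2\pi$.

Kahane's inequality \cite[Ch.~2]{Kah} states that a sum $X$ of fixed vectors in a normed space, taken with
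independent uniform signs, satisfies $\PP(\|X\|>2u)\le4\PP(\|X\|>u)^2$ for $u>0$. Iterating it gives
$4\PP(\|R_\sigma\|>2^j)\le(8\pi)^{2^j}$ for $j\ge0$. Since $j+1\le2^j$,
\[
\E\|R_\sigma\|^q\le(1-\delta)^q+2\pi+\tfrac14\sum_{j\ge0}(2^{q+3}\pi)^{2^j}
\le(1-\delta)^q+2^{-q}\le(1-\alpha)^q.
\]
Theorem~\ref{th:ms} applies. Taking $\Delta=n$ in \eqref{eq:xbound}, the resulting constant is
$144n^4\alpha^{-6}\eta^{-1}\le K$.
\end{IEEEproof}

For the other two theorems, we transfer \eqref{eq:majority} to the computation tree.

\begin{lemma}\label{le:transfer}
Let $m\ge2$. Assume \eqref{eq:majority}, and assume that every ball of radius $2m+1$ in $\Fscr$ contains at most
one cycle. Then the spectrum of $\tilde\Gamma$ lies within $L/(m-1)$ of $[\mu,L]$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{ap:transfer}.\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:clique}]
Choose $0<\mu'<\mu$ and $L'>L$ so that the corresponding Chebyshev rate $\theta'$ is at most $\theta+\epsilon/2$. For
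large $c$, Lemma~\ref{le:transfer} gives $\mu'I\preceq\tilde\Gamma\preceq L'I$. Lemma~\ref{le:decay} gives \eqref{eq:S}
with rate $\theta'$ and $K=2/\mu'$. Apply Theorem~\ref{th:sparse} with $\epsilon/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:opt}]
As before, we may assume that $\mu'I\preceq\tilde\Gamma\preceq L'I$, with $\mu'$ so close to $\mu$ that
$\theta'=(L\eta/\mu')^{1/T}\le\theta+\epsilon/2$. Since $S$ does not depend on the signing, we may compute it for the
signing given in the statement.

Fix $i$, and let $\mathbf 1_i$ be the $i$th unit vector. Write $\Gamma_\sigma^{-1}\mathbf 1_i=y+h$, where $y$ is supported
on the variables within range of $i$ and $h$ on the others. Then $\hat x_i(h)=\hat x_i(0)=0$, while
$(\Gamma_\sigma^{-1}h)_i=\|h\|^2$. Therefore $\|h\|\le\eta$, and
\[
\|\Gamma_\sigma y-\mathbf 1_i\|=\|\Gamma_\sigma h\|\le L\eta.
\]
The ball of radius $2T$ about $i$ is a tree. So $y$ lifts to a vector $\tilde y$ with
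$\|\tilde\Gamma\tilde y-\mathbf 1_{\tilde i}\|\le L\eta$, whence $\|G\mathbf 1_{\tilde i}-\tilde y\|\le L\eta/\mu'$. The vector
$\tilde y$ vanishes at distance $2T$ from $\tilde i$, so \eqref{eq:green} gives $S(T)\le(\theta')^{2T}$.
Submultiplicativity and the bound $S\le(\mu')^{-2}$ yield \eqref{eq:S} with rate $\theta'$ and $K=1/(\mu'(\theta')^T)$.
Apply Theorem~\ref{th:sparse} with $\epsilon/2$.
\end{IEEEproof}

\section{Discussion}\label{se:disc}

The proof of Theorem~\ref{th:clique} shows that \eqref{eq:majority} may be replaced by the deterministic condition
\eqref{eq:tree}. For example, take a $d$-regular graph with few short cycles and $|R_{ij}|=\tau$ on every edge. Then
\eqref{eq:tree} holds for $\tau<1/(2\sqrt{d-1})$, whereas walk-summability requires $\tau<1/d$. Every convex
decomposition also satisfies \eqref{eq:tree}, which gives the following answer to the question on larger cliques in
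\cite{MVR}.

\begin{corollary}\label{co:convex}{\bf (Convex Decompositions of Any Order)}\\
Suppose that in \eqref{eq:f} each $f_C$ is convex, $|C|\le L$, and $f_i''\ge\mu>0$. Under the cycle condition of
Theorem~\ref{th:clique}, the conclusion of that theorem holds. It also holds when min-sum is run on this
decomposition from zero messages.
\end{corollary}
\begin{IEEEproof}
The Hessian $F^C$ of $f_C$ satisfies $0\preceq F^C\preceq|C|\diag(F^C)$. Since $\Gamma_{ii}=1$, both $\tilde\Gamma$ and every
$\Gamma_\sigma$ lie between $\mu I$ and $LI$. This proves the first claim.

Zero messages for the given decomposition correspond to $\gamma^{(0)}_{Ci}=F^C_{ii}\in[0,1]$ and some $z^{(0)}$. In the
proof of Lemma~\ref{le:quad}, this choice only lowers the diagonal of the finite restrictions at their last
generation. Each of them remains a sum of the terms $f_i''$ and of positive semidefinite clique terms, so it still
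lies between $\mu I$ and $LI$. Lemma~\ref{le:quad} thus holds with the same limit $A$, and the rest of the proof is
unchanged.
\end{IEEEproof}

Neither the random signs nor a restriction on cycles can be dropped from the corollary. Let every clique have three
elements, let every variable lie in five cliques, and take, before rescaling,
\[
f_i(x_i)=\tfrac12x_i^2-x_i,\qquad f_C(x_C)=\tfrac12\Big(\sum_{i\in C}x_i\Big)^2.
\]
Start from zero messages. The sum of $f_i$ and any four incoming messages has the form $\frac12P_tx_i^2-p_tx_i$, where
$P_0=p_0=1$ and
\[
P_{t+1}=1+\frac{4P_t}{P_t+2},\qquad p_{t+1}=1-\frac{8p_t}{P_t+2}.
\]
Here $1\le P_t<4$, so $|p_{t+1}|-3\ge\frac43(|p_t|-3)$. Since $p_2=53/13>3$, the estimates diverge. Such hypergraphs exist
with girth of order $\log n$ \cite{Gal}, so large girth does not protect every signing. On the other hand, take many
disjoint copies of one small example. With high probability, a random signing leaves some copy unchanged, and min-sum
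diverges there. This also shows that Theorem~\ref{th:pair} does not extend to cliques of size three.

Our results concern synchronous updates. Convergence of the limiting linear iteration under every asynchronous
schedule requires $|A|$ to have spectral radius less than one \cite{CM}, a condition that random signs cannot help to
meet. We do not know whether the polynomially small probability in Theorem~\ref{th:pair} can be replaced by an
arbitrary $o(1)$. Nor does our method cover nonquadratic objectives, for which the Hessian at the minimizer depends on
the signs in a more complicated way.

\appendices

\section{Proof of Lemma~\ref{le:trace}}\label{ap:trace}

Put $K_1=K\Delta/\theta$ and $r=\lceil16k\log\ell\rceil$. A non-backtracking walk can be made to begin and end at variable
nodes by removing at most one edge from each end. This does not change $\beta(w)$. Hence \eqref{eq:S} gives, for any
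starting node and any length $m\ge1$,
\begin{equation}\label{eq:K1}
\sum_{|w|=m}\beta(w)^2\le K_1^2\theta^m,
\qquad\text{and so}\qquad|\beta(w)|\le K_1\theta^{m/2}.
\end{equation}

Expand $\tr N^{2p}$. Its terms correspond to distinct closed walks of length $\ell$ in $\Fscr$, each made of $2p$
non-backtracking {\it legs} of length $2k$. A term has mean zero unless the walk uses every edge an even number of
times. Following \cite{MOP}, we call the surviving walks hikes. We bound the sum, over hikes, of the product of
$|\beta|$ over the legs. Let $H$ be the connected subgraph traced by a hike. It has at most $\ell/2$ edges and at most
$\ell$ nodes.

{\it Step 1: $H$ has few cycles.} We use region growing \cite{Awe}. Let $\xi=\ell^{1/r}-1$, so that
$\xi\le2(\log\ell)/r\le1/(8k)$. Pick a node of $H$, and let $E_j$ and $V_j$ count the edges and nodes of the ball of radius
$j$ about it in $H$. Since $E_0=0$ and $E_r+1\le\ell$, some $j<r$ has $E_{j+1}+1\le(1+\xi)(E_j+1)$. This ball has at most one
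cycle, so $E_j\le V_j$. At most $E_{j+1}-E_j\le2\xi V_j$ edges leave it. Delete the ball and repeat on what remains.
Summing gives $|E(H)|\le(1+2\xi)|V(H)|$. The cycle rank $\chi=|E(H)|-|V(H)|+1$ therefore satisfies
\[
\chi\le2\xi\ell+1\le p+1.
\]

{\it Step 2: chains.} Mark the endpoints of the legs, and mark the nodes of degree at least three in $H$. A node of
degree one must be an endpoint of a leg. Since $\sum(\deg-2)=2\chi-2$, there are at most $2p+2\chi-2$ nodes of degree at
least three, and at most $4p+2\chi-2$ marked nodes. All other nodes have degree two. Thus $H$ is a union of {\it chains}:
paths, possibly closed, with marked ends and unmarked interiors. Their number is
\[
s=\#\{\text{marked nodes}\}-1+\chi\le4p+3\chi-3\le7p.
\]
Whenever the hike enters a chain, it traverses the whole chain within one leg. Each chain is traversed at least twice.

{\it Step 3: counting shapes.} The {\it shape} of a hike is its class under relabeling of the nodes. Up to isomorphism,
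$H$ is specified by listing the two ends and the length of each chain. There are at most
$\sum_{s\le7p}\ell^{3s}\le\ell^{22p}$ such lists. Given $H$, there are at most $\ell^{2p}$ choices for the endpoints of the legs.

A leg lies in a ball of radius $2k\le r$, which has at most one cycle. In such a graph, at most two non-backtracking walks
of a given length join two given nodes. Indeed, if there is a cycle, the universal cover is a line with finite trees
attached, and at most two copies of the terminal node lie at a given distance from a copy of the initial node. The
number of shapes is therefore at most $\ell^{22p}(2\ell)^{2p}\le\ell^{25p}$.

{\it Step 4: the weight of a shape.} Cut the first two traversals of each chain out of the legs. At most $2p+2s$ pieces
remain, of total length $\ell-2|E(H)|$. A cut at a variable node does not change the product of the weights. A cut at a
clique node removes a factor of absolute value at most one. By \eqref{eq:K1}, the hike has weight at most
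\[
K_1^{2p+2s}\,\theta^{\ell/2-|E(H)|}\prod_{\text{chains }w}\beta(w)^2.
\]
To sum over the hikes of a given shape, place the starting node in one of $n$ ways. Then place the chains in an order in
which each begins at a node already placed. Ignoring all further constraints and using \eqref{eq:K1}, we find that a
chain of length $m$ contributes at most $K_1^2\theta^m$. The total for the shape is at most
\[
nK_1^{2p+4s}\theta^{\ell/2}\le nK_1^{30p}\theta^{2pk}.
\]
Multiplying by the number of shapes proves the lemma.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{le:transfer}}\label{ap:transfer}

We first show that the restriction of $\tilde\Gamma$ to the variable nodes within distance $2m$ of a variable node
$\tilde o$ has spectrum in $[\mu,L]$. Let $U$ be the set of variables within distance $2m$ of $o$ in $\Fscr$. Let $\Fscr_U$
consist of all edges that meet $U$. This graph is connected and has at most one cycle. The restriction in question is a
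principal submatrix of the operator built from the matrices $R^C|_U$ on the universal cover of $\Fscr_U$. It suffices to
bound that operator.

Flipping all signs at one node does not change the spectrum of $\Gamma_\sigma|_U$. If $\Fscr_U$ is a tree, this spectrum is
therefore the same for every signing, and the claim follows from \eqref{eq:majority}. Otherwise it depends only on the
product of the signs around the cycle. Each value of that product has probability $1/2$, so by \eqref{eq:majority} both
spectra lie in $[\mu,L]$.

Pick an edge $Ci$ of the cycle. Let $\Gamma(\phi)$ be the Hermitian matrix on $U$ obtained by giving this edge the phase
$\exp(\mathrm i\phi)$. The deck group of the cover is $\mathbb Z$, and the Fourier transform on it decomposes the operator on
the cover into the matrices $\Gamma(\phi)$. Fix $\mu'<\mu$. Deleting row and column $i$ from $\Gamma(\phi)-\mu'I$ leaves a real
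positive definite matrix that does not depend on $\phi$. The off-diagonal part of column $i$ has the form
$a+\exp(\mathrm i\phi)a'$, with $a$ and $a'$ real. Hence the Schur complement onto $i$ is an affine function of $\cos\phi$. It
is positive when $\cos\phi=\pm1$, and so for every $\phi$. The same argument applies to $L'I-\Gamma(\phi)$ for $L'>L$. This
proves the claim.

Now root each computation tree at a variable node, and group the variable nodes into generations. Write
$\tilde\Gamma=\tilde\Gamma_0+\tilde\Gamma_1$, where $\tilde\Gamma_0$ holds the entries within a generation and $\tilde\Gamma_1$ those
between consecutive generations. Cut the tree into slabs of $m$ consecutive generations, the first slab possibly shorter,
and delete the entries between slabs. The result is a direct sum of blocks, each lying within distance $2m$ of a variable
node. By the claim, its spectrum lies in $[\mu,L]$. The same is true of $\tilde\Gamma_0$.

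Averaging over the $m$ possible positions of the cuts shows that $\Gamma'=\tilde\Gamma_0+(1-1/m)\tilde\Gamma_1$ also has spectrum
in $[\mu,L]$. The lemma follows from
\[
\tilde\Gamma=\Gamma'+\frac{\Gamma'-\tilde\Gamma_0}{m-1}.
\]
\hfill$\blacksquare$

\end{document}
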